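\documentclass[a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ga}{\mathbf G_a}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Generically transitive nilpotent group actions on semistable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that flag varieties are the only projective varieties with an open orbit of a unipotent group that are Hilbert semistable or K-semistable. More generally, a K-semistable Fano variety with an open orbit of a connected nilpotent group is horospherical and K-polystable. For an arbitrary Fano variety with such an orbit, we show that the source of its K\"ahler--Ricci soliton degeneration is horospherical. The proofs transfer the action of a non-reductive group to a degeneration that need not be equivariant.
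\end{abstract}

\section{Introduction}
Let $X$ be an irreducible projective variety over $\CC$, and let a unipotent group $U$ act on $X$ with an open orbit. Flag varieties $G/P$ admit such actions, and so do Schubert varieties and equivariant compactifications of $(\Ga)^m$. This class is very large: it contains the blow-up of $\PP^m$ along any subvariety of a hyperplane. We determine its semistable members, both in geometric invariant theory and in the theory of K-stability. We also classify the K-semistable Fano varieties with an open orbit of any connected nilpotent group, in particular of any connected commutative linear group.

The study of compactifications of $(\Ga)^m$ began in \cite{ht}. The flag varieties among them were found in \cite{arz}, and the actions on these were classified in \cite{dev}, see also \cite{fh}. Kempf \cite{kempf} proved that flag varieties have semistable Hilbert and Chow points.

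If $X$ is normal and $\Aut(X)^\circ$ is reductive, it is elementary that $X$ is a flag variety. This settles the \emph{polystable} case, since polystable objects have reductive automorphism groups. A semistable variety can have a non-reductive group. It degenerates to a polystable one, and for a connected reductive group the degeneration can be chosen equivariant \cite[Remark 3.9]{lwx}, but for $\Ga$ this can fail \cite[Example 4.12]{zhuang}. Instability has therefore been proved in particular cases, by computation. Fujita \cite{fujita} treated the quintic del Pezzo fourfold and fivefold, which compactify vector groups \cite{fm}. Delcroix \cite{delcroix} gave a criterion for spherical Fano varieties; see also \cite{bhk,osy,wz} for horospherical varieties, Bott manifolds, and limits of spherical manifolds. A general destabilizing filtration was proposed in \cite{cd}, but it does not always destabilize \cite{ito}.

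Our method does not produce a destabilizing filtration. Instead, we study the possible polystable limits.

\begin{definition}\label{degdef}
A \textit{pair} in $\PP(V)$ consists of a closed subscheme $Z$ and an effective cycle $D$ of pure dimension, possibly zero. It defines a point of the product of a Hilbert scheme and a Chow variety. Let $\Gamma\subseteq GL(V)$ be a closed connected subgroup. A pair $(Z_0,D_0)$ is a \textit{reductive $\Gamma$-degeneration} of $(Z,D)$ if it lies in the closure of the $\Gamma$-orbit of $(Z,D)$ and its stabilizer in $\Gamma$ is reductive.
\end{definition}

Write $R(Z)=\bigoplus R(Z)_k$ for the homogeneous coordinate ring of $Z$. The number $k_0$ below depends only on the Hilbert polynomial of $Z$ and is fixed in Section \ref{prelim}.

\begin{proposition}\label{transfer} (see Section \ref{slice})
Let $(Z_0,D_0)$ be a reductive $\Gamma$-degeneration of $(Z,D)$ with stabilizer $G$. One can replace $(Z,D)$ by a $\Gamma$-translate so that the identity component $H$ of its stabilizer in $\Gamma$ has the following properties:
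\begin{enumerate}
\item $H\subseteq G$.
\item For every torus $T\subseteq H$ there is a one-parameter subgroup $\lambda$ of $G$ commuting with $T$ such that $\lim_{t\to0}\lambda(t)(Z,D)=(Z_0,D_0)$.
\item The $H$-modules $R(Z)_k$ and $R(Z_0)_k$ are isomorphic for all $k\ge k_0$.
\end{enumerate}
\end{proposition}

The first two parts are standard consequences of Luna's slice construction \cite{luna,ahr} and of Kempf's theorem. We apply the third part to a unipotent subgroup $U\subseteq H$. If $U$ has an open orbit, every $R(Z)_k$ contains only one line of $U$-invariants. A representation of a reductive group containing $U$ with this property is irreducible. This leads to the following theorem.

\begin{theorem}\label{degthm} (see Section \ref{unip})
Let $X\subseteq\PP(V)$ be a subvariety on which a unipotent subgroup of $GL(V)$ acts with an open orbit. If $(X,0)$ has a reductive $GL(V)$-degeneration, then $X$ is isomorphic to a flag variety.
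\end{theorem}

A connected nilpotent group is the product of a torus and a unipotent group. For such groups we argue with one weight of the torus at a time, and then reconstruct the multiplication.

\begin{definition}\label{horodef}
Let $\Lambda$ be a finitely generated submonoid of a lattice. A $\Lambda$-graded algebra is \textit{horospherical} if it is isomorphic to $\bigoplus_{b\in\Lambda}H^0(Y,L_b)$, where $Y$ is a flag variety, $b\mapsto L_b$ is a homomorphism $\Lambda\to\Pic Y$, and all $L_b$ are globally generated.
\end{definition}

\begin{proposition}\label{horoalg} (see Section \ref{unip})
In Proposition \ref{transfer}, suppose that $Z$ and $Z_0$ are varieties. Let $T\subseteq H$ be a torus containing the scalars, and let $U\subseteq H$ be a unipotent group commuting with $T$. Let $\Lambda\ne0$ be a finitely generated monoid of weights of $T$ in $\bigoplus_j R(Z)_{jk_0}$. Suppose that the weight space $R(Z)_b$ has a one-dimensional space of $U$-invariants for every $b\in\Lambda$. Then the algebras $\bigoplus_{b\in\Lambda}R(Z)_b$ and $\bigoplus_{b\in\Lambda}R(Z_0)_b$ are horospherical and isomorphic to each other.
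\end{proposition}

Applied to K-polystable degenerations, these propositions give our main classification result.

\begin{theorem}\label{classthm} (see Section \ref{class})
Let $(X,\Delta)$ be a K-semistable log Fano pair, and let $A\subseteq\Aut(X,\Delta)$ be a closed connected solvable subgroup with an open orbit.
\begin{enumerate}
\item The K-polystable degeneration of $(X,\Delta)$ is spherical under its connected automorphism group.
\item If $A$ is nilpotent, then $(X,\Delta)$ is K-polystable, and $X$ is horospherical under a connected reductive subgroup of $\Aut(X,\Delta)$.
\item If $A$ is unipotent, then $X$ is a flag variety and $\Delta=0$.
\end{enumerate}
\end{theorem}

Conversely, every horospherical variety has an open orbit of a connected nilpotent group. A horospherical Fano variety is K-semistable exactly when its Futaki invariant vanishes, which is a condition on the barycenter of its moment polytope \cite[Corollary 5.7]{delcroix}. Hence \emph{the K-semistable Fano varieties with an open orbit of a connected nilpotent group are precisely the horospherical Fano varieties with vanishing Futaki invariant}. Part 2 is false for solvable groups, see Example \ref{cubic}.

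For unipotent groups no Fano hypothesis is needed. In this case $-K_X-\Delta$ is big for every klt pair with invariant $\Delta$, so K-semistability is defined as in \cite{xu}.

\begin{theorem}\label{charthm} (see Section \ref{char})
Let $X$ be a normal projective variety with an open orbit of a unipotent group $U$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is a flag variety.
\item For some very ample line bundle $L$ and some $k\ge k_0$, the $k$-th Hilbert point of $X\subseteq\PP(H^0(X,L)^*)$ is semistable.
\item For some effective $U$-invariant $\mathbb Q$-divisor $\Delta$, the pair $(X,\Delta)$ is klt and K-semistable.
\end{enumerate}
If $U$ is commutative, they are also equivalent to the following one:
\begin{enumerate}\setcounter{enumi}{3}
\item For some very ample $L$, the Chow point of $X\subseteq\PP(H^0(X,L)^*)$ is semistable.
\end{enumerate}
\end{theorem}

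For instance, every non-homogeneous Schubert variety is Hilbert unstable for all very ample line bundles. Every non-homogeneous Fano equivariant compactification of a unipotent group is K-unstable. The classification in \cite{ht,arz,dev} is thus the complete classification of generically transitive $(\Ga)^m$-actions on $m$-dimensional varieties that are semistable in any of these three senses.

Finally, we drop the semistability assumption. Every Fano variety $X$ has a canonical degeneration to a Fano variety $X_\infty$ with a K\"ahler--Ricci soliton \cite{blxz,hl}. For smooth $X$ it is the limit of the K\"ahler--Ricci flow. The soliton vector field has two extremal fixed components. We call one of them, specified in Section \ref{soliton}, the \textit{source}. If $X$ is K-semistable, the field is zero and the source is all of $X_\infty$.

\begin{theorem}\label{solthm} (see Section \ref{soliton})
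Let $X$ be a Fano variety with an open orbit of a connected nilpotent group $A$. Then the source of $X_\infty$ is a horospherical variety, and it is a flag variety if $A$ is unipotent. The group $\Aut(X)$ acts on the source, and there is a dominant equivariant rational map from $X$ to it.
\end{theorem}

We do not settle two related questions. The first is whether condition 4 of Theorem \ref{charthm} characterizes flag varieties for noncommutative $U$. The second is whether K-semistability with respect to an arbitrary ample line bundle does.

\section{Preliminaries}\label{prelim}
Varieties are irreducible and reduced. A point counts as a flag variety. Reductive groups may be disconnected. A normal variety with an action of a connected reductive group is \textit{spherical} if a Borel subgroup has an open orbit. It is \textit{horospherical} if it has an open orbit $G/K$ such that $K$ contains a maximal unipotent subgroup. In the latter case $P=N_G(K)$ is parabolic, and the torus $P/K$ acts on the variety by $G$-automorphisms \cite{tim}. The product of this torus with the unipotent radical of an opposite parabolic is a nilpotent group with an open orbit.

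Let $\bigoplus H^0(Y,L_b)$ be a horospherical algebra, and let $G_Y$ be the simply connected cover of $\Aut(Y)^\circ$. Every $L_b$ has a unique $G_Y$-linearization, so $G_Y$ acts on the algebra and commutes with the grading torus. The spectrum contains a principal torus bundle over $Y$ as an open orbit of the product of these groups. A maximal unipotent subgroup of $G_Y$ fixes a point of $Y$ and acts trivially on the fiber over it. Hence the $\Proj$ of a normal horospherical algebra, for a positive grading induced by $\Lambda$, is a horospherical variety.

Set $S=\bigoplus S_k=\bigoplus S^k(V^*)$, so that $R(Z)=S/I(Z)$ with $I(Z)$ saturated. For a given Hilbert polynomial, fix $k_0\ge1$ such that $Z\mapsto I(Z)_k$ is a closed embedding of the Hilbert scheme into a Grassmannian of $S_k$ for every $k\ge k_0$. The Pl\"ucker image of $I(Z)_k$ is the \textit{$k$-th Hilbert point} of $Z$. Semistability of Hilbert and Chow points refers to $SL(V)$. The orbit closure of a semistable point contains a semistable point whose orbit is affine, and its stabilizer is then reductive \cite{mfk,luna}.

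We use Kempf's theorem in the following form \cite[Theorem 3.4 and Corollary 3.5]{kempf}. Let a connected reductive group act linearly on a vector space, let $0$ lie in the orbit closure of a vector $x$, and let a subtorus $T$ fix $x$. Then $\lim_{t\to0}\lambda(t)x=0$ for some one-parameter subgroup $\lambda$ commuting with $T$. Indeed, $T$ lies in the optimal parabolic subgroup of $x$, and each maximal torus of this parabolic contains an optimal $\lambda$.

A \textit{log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\mathbb Q$-divisor, such that $-K_X-\Delta$ is ample. If $\Delta=0$, we call $X$ a \textit{Fano variety}. A K-semistable log Fano pair has a special test configuration whose central fiber $(X_0,\Delta_0)$ is a K-polystable log Fano pair, and this fiber is unique \cite[Theorem 1.3]{lwx}. The group $\Aut(X_0,\Delta_0)$ is reductive \cite[Theorem 1.3]{abhx}.

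\begin{lemma}\label{eigen}
Let a connected solvable group $B\subseteq GL(V)$ preserve a variety $X\subseteq\PP(V)$. If $B$ has an open orbit, then for every $k$ any two $B$-eigenvectors of the same weight in $R(X)_k$ are proportional. If the latter holds for all large $k$, then $B$ has an open orbit.
\end{lemma}
\begin{proof}
The ratio of two such eigenvectors is an invariant rational function, which proves the first claim. If there is no open orbit, Rosenlicht's theorem gives a nonconstant invariant rational function $f$. For large $k$, the $B$-module $\{q\in R(X)_k\mid fq\in R(X)_k\}$ is nonzero. It contains an eigenvector $q$, and $fq$ is a nonproportional eigenvector of the same weight.
\end{proof}

\begin{lemma}\label{irred}
Let a connected reductive group $M\subseteq GL(V)$ preserve a nonempty closed subscheme $Z\subseteq\PP(V)$. If $R(Z)_k$ is irreducible for all large $k$, then $Z$ is a reduced closed $M$-orbit, hence a flag variety.
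\end{lemma}
\begin{proof}
Choose a closed orbit $Y\subseteq Z$. For large $k$, the nonzero surjection $R(Z)_k\to R(Y)_k$ is an isomorphism. So $Z=Y$.
\end{proof}

\begin{lemma}\label{rigid}
If the fiber over $0$ of a flat projective family over $\mathbb A^1$ is a flag variety $Y$, then the family is analytically trivial over a small disc around $0$. In particular, all nearby fibers are isomorphic to $Y$.
\end{lemma}
\begin{proof}
The family is smooth near $0$, and $H^1(Y,T_Y)=0$ by \cite[Theorem VII]{bott}. This gives analytic triviality. The isomorphisms of fibers are algebraic by GAGA.
\end{proof}

\section{Automorphisms of a variety and of its degeneration}\label{slice}

\begin{proof}[Proof of Proposition \ref{transfer}]
Embed the product of the Hilbert scheme and the Chow variety equivariantly into $\PP(W)$, where $W$ is a $GL(V)$-module. Let $x$ and $x_0=[w]$ be the points defined by $(Z,D)$ and $(Z_0,D_0)$. Since $G$ is reductive, the $G$-submodule $\CC w+(\Lie\Gamma)w$ has a $G$-stable complement $N$. Set $\Sigma=\{[w+n]\mid n\in N\}$. This is a vector space with origin $x_0$ and a linear action of $G$. Consider the map
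$$
\alpha\colon\Gamma\times\Sigma\to\PP(W),\qquad(\gamma,\sigma)\mapsto\gamma\sigma.
$$
Let $\Sigma^\circ$ be the set of all $\sigma$ such that $d\alpha$ is surjective at $(1,\sigma)$. It is an open $G$-stable neighborhood of $x_0$. From now on we restrict $\alpha$ to $\Gamma\times\Sigma^\circ$. There it is smooth of relative dimension $\dim G$, because $\dim\PP(W)=\dim N+\dim\Gamma-\dim G$.

Let $\sigma\in\Sigma^\circ$. The fiber $\alpha^{-1}(\sigma)$ is smooth of dimension $\dim G$. It contains the closed irreducible subset $\{(g,g^{-1}\sigma)\mid g\in G^\circ\}$ of the same dimension, so this subset is the connected component of $(1,\sigma)$. The connected set $\Gamma_\sigma^\circ\times\{\sigma\}$ also lies in the fiber and contains $(1,\sigma)$. Therefore
\begin{equation}\label{stab}
\Gamma_\sigma^\circ\subseteq G^\circ\quad\text{for all }\sigma\in\Sigma^\circ.
\end{equation}

Set $O=\Gamma x\cap\Sigma^\circ$. The map $\alpha$ is open and $x_0\in\overline{\Gamma x}$, so $x_0\in\overline O$. Since $\Gamma\times O\to\Gamma x$ is smooth of relative dimension $\dim G$, the set $O$ has pure dimension $\dim G-\dim\Gamma_x$. By \eqref{stab}, every $G^\circ$-orbit in $O$ has this dimension too. Thus $O$ is a finite union of $G^\circ$-orbits, and the closure of one of them contains $x_0$. Replace $x$ by a point of that orbit. Part 1 is now \eqref{stab}, and part 2 is Kempf's theorem for the action of $G^\circ$ on $\Sigma$.

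For $k\ge k_0$, choose a $G$-stable complement $C_k$ of $I(Z_0)_k$ in $S_k$. The condition $S_k=C_k\oplus I_k$ defines an open $G$-stable subset of the Hilbert scheme. This subset contains $Z_0$, so it meets the $G$-orbit of $Z$, and so it contains $Z$. Since $H$ preserves $C_k$, $I(Z)_k$ and $I(Z_0)_k$, both projections
$$
R(Z)_k\longleftarrow C_k\longrightarrow R(Z_0)_k
$$
are isomorphisms of $H$-modules.
\end{proof}

\section{Reduction from unipotent invariants to flag varieties}\label{unip}

\begin{proof}[Proof of Theorem \ref{degthm}]
Let $U$ be the unipotent group and $Z_0$ the degeneration. Apply Proposition \ref{transfer}, conjugating $U$ together with $X$. Then $U\subseteq G^\circ$. By Lemma \ref{eigen} and part 3 of the proposition, the space $R(Z_0)_k^U$ is one-dimensional for $k\ge k_0$. Each irreducible $G^\circ$-summand of $R(Z_0)_k$ contains a nonzero $U$-invariant vector, so there is only one summand. By Lemma \ref{irred}, $Z_0$ is a flag variety. Part 2 of the proposition gives a flat family over $\mathbb A^1$ with central fiber $Z_0$ and all other fibers isomorphic to $X$. By Lemma \ref{rigid}, $X\cong Z_0$.
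\end{proof}

\begin{proof}[Proof of Proposition \ref{horoalg}]
Write $R_b=R(Z)_b$ and $R^0_b=R(Z_0)_b$. Let $M$ be the centralizer of $T$ in $G^\circ$. It is a connected reductive group containing $U$. Choose $\lambda$ as in part 2 of Proposition \ref{transfer}; its image lies in $M$. The subschemes $Z_t=\lambda(t)Z$ and $Z_0$ form a flat family of $T$-stable subschemes over $\mathbb A^1$. Hence for each $b\in\Lambda$ the spaces $R(Z_t)_b$ form a vector bundle on $\mathbb A^1$.

The $U$-modules $R_b$ and $R^0_b$ are isomorphic. As in the previous proof, it follows that $R^0_b$ is an irreducible $M$-module. Denote its highest weight by $\mu(b)$. Since $R(Z_0)$ is a domain, a product of highest weight vectors is a highest weight vector. So $\mu(b+c)=\mu(b)+\mu(c)$, and by irreducibility the multiplication $R^0_b\otimes R^0_c\to R^0_{b+c}$ is surjective. Surjectivity persists for $t$ near $0$, and $\lambda(t)$ identifies $Z$ with $Z_t$ compatibly with $T$. Thus
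\begin{equation}\label{surj}
R_bR_c=R_{b+c},\qquad R^0_bR^0_c=R^0_{b+c}\qquad\text{for all }b,c\in\Lambda.
\end{equation}

Let $a$ be the sum of a finite set of generators of $\Lambda$. For every $b\in\Lambda$ we have $ma-b\in\Lambda$ if $m$ is large. The varieties
$$
Y_t=\Proj\bigoplus_{m\ge0}R(Z_t)_{ma}
$$
form a flat projective family. By \eqref{surj} and Lemma \ref{irred}, $Y_0$ is a flag variety. By Lemma \ref{rigid}, $Y=Y_1$ is isomorphic to it.

For $b\in\Lambda$, let $L_b$ be the sheaf on $Y$ associated with the graded module $\bigoplus_{m\ge0}R_{b+ma}$. This module is torsion-free, and it is generated by $R_b$ because of \eqref{surj}. It has rank one: if $f,g\in R_b$ and $h\in R_{ma-b}$ are nonzero, then $f/g=(fh)/(gh)$ is a rational function on $Y$. We may therefore regard the sheaves $L_b$ as fractional ideals, and \eqref{surj} gives $L_bL_c\cong L_{b+c}$. In particular $L_bL_{ma-b}\cong\mathcal O_Y(m)$, so $L_b$ is invertible. We obtain a homomorphism $\Lambda\to\Pic Y$ with globally generated values, and an inclusion of algebras
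\begin{equation}\label{incl}
\bigoplus_{b\in\Lambda}R_b\subseteq\bigoplus_{b\in\Lambda}H^0(Y,L_b).
\end{equation}

Fix $b$ and compare the two functions
$$
m\mapsto\dim R_{b+ma},\qquad m\mapsto\dim H^0(Y,L_b(m))\qquad(m\ge0).
$$
The first is the dimension of the irreducible $M$-module with highest weight $\mu(b)+m\mu(a)$. By Weyl's formula it is a polynomial for all $m\ge0$. The second is a polynomial for all $m\ge0$ by the Borel--Weil theorem and Weyl's formula. They agree for large $m$ by Serre's theorem, so they agree for $m=0$. Hence \eqref{incl} is an equality.

The same argument identifies $\bigoplus R^0_b$ with $\bigoplus H^0(Y_0,L^0_b)$. The modules $\bigoplus_mR(Z_t)_{b+ma}$ define a sheaf on the total space of the family $(Y_t)$. It is flat over $\mathbb A^1$ and invertible on each fiber, so it is a line bundle. The family is trivial over a disc and $\Pic Y_0$ is discrete. Therefore one isomorphism $Y\cong Y_0$ identifies $L_b$ with $L^0_b$ for all $b$, and the two algebras are isomorphic.
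\end{proof}

\section{Classification of K-semistable Fano varieties with an open orbit}\label{class}

In this section we prove Theorem \ref{classthm}. Take a special test configuration of $(X,\Delta)$ with K-polystable central fiber $(X_0,\Delta_0)$. For sufficiently divisible $r$, it embeds equivariantly into $\PP(V)\times\mathbb A^1$, where $V=H^0(X,-r(K_X+\Delta))^*$, and each fiber is embedded by its complete linear system. The pair $(X_0,r\Delta_0)$ is then a limit of translates of $(X,r\Delta)$. Its stabilizer $G$ in $GL(V)$ is an extension of $\Aut(X_0,\Delta_0)$ by the scalars, so it is reductive.

We apply Proposition \ref{transfer} with $\Gamma=GL(V)$ and replace $(X,r\Delta)$ by the translate it provides. The group $A$ acts linearly on $V$, and we regard it as a subgroup of $H$.

\subsection{Group $A$ is solvable}
By Lemma \ref{eigen}, the eigenspaces of $A$ in $R(X)_k$ are at most one-dimensional. By Proposition \ref{transfer}, the same holds in $R(X_0)_k$ for $k\ge k_0$. Applying Lemma \ref{eigen} to $X_0$, we see that $A$ has an open orbit there. A Borel subgroup of $G^\circ$ containing $A$ has an open orbit as well. This proves part 1.

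\begin{example}\label{cubic}
A K-semistable Fano fourfold with an open orbit of a solvable group that is neither K-polystable nor horospherical.
\end{example}

In the projective space of symmetric $3\times3$ matrices $x=(x_{ij})$, consider the cubics $X=\{\det x+x_{11}^3=0\}$ and $X_0=\{\det x=0\}$. The lower triangular matrices $g$ with $g_{11}=g_{22}g_{33}=1$ act on $X$ by $x\mapsto gxg^{t}$. Gaussian elimination shows that they act transitively on the open subset where the two leading principal minors are nonzero.

The cubic $X_0$ is semistable in the sense of invariant theory, because $SL_3$ preserves its equation and acts irreducibly on the ambient space \cite{kempf}. It is a limit of $X$ under $g=\mathrm{diag}(t,t^{-1},1)$, so $X$ is semistable too. The singular locus of $X_0$ is the Veronese surface $\{\mathrm{rk}\,x=1\}$, and that of $X$ is the conic $\{\mathrm{rk}\,x=1,\ x_{11}=0\}$. So $X$ is not polystable. For cubic fourfolds, K-semistability and K-polystability agree with these notions \cite{liu}. Hence $X$ is K-semistable and not K-polystable. By part 2, proved below, it is not horospherical.

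\subsection{Group $A$ is nilpotent}
Let $U$ be the unipotent radical of $A$, and let $T$ be generated by the maximal torus of $A$ and the scalars. These groups commute. Set $R=\bigoplus_jR(X)_{jk_0}$ and $R^0=\bigoplus_jR(X_0)_{jk_0}$, and let $\Lambda$ be the monoid of all weights of $T$ in $R$. By Lemma \ref{eigen}, Proposition \ref{horoalg} applies. We keep the notation $M$, $\lambda$, $a$, $\mu$, $Y$, $Y_0$ from its proof. The group $G_Y\times T$ acts on $X=\Proj R$ and makes it horospherical.

We first check that $G_Y$ preserves $\Delta$. Let $E=\Supp\Delta$, and let $E_0$ be the flat limit of $\lambda(t)E$. Its support is $\Supp\Delta_0$. The ideal of this support in $R^0$ is nonzero and $M$-stable, so it contains one of the irreducible modules $R^0_b$. By \eqref{surj} it contains $R^0_{ma}$ for large $m$. Taking powers and using \eqref{surj} again, we find that $R(E_0)_{ma}=0$ for large $m$. By flatness, $R(E)_{ma}=0$ for large $m$. Thus $E$ lies in the common zero set of $R_a$. This is a proper closed $G_Y$-stable subset of $X$, and every component of $E$ is one of its irreducible components. Since $G_Y$ is connected, it preserves $\Delta$.

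It follows that $G_Y$ acts linearly on $V$, with finite kernel. This action commutes with $T$ up to scalars, and therefore commutes with $T$, since $G_Y$ has no nontrivial characters. Its image $G'$ lies in $H\subseteq G$, so $G'\subseteq[M,M]$. We claim that
\begin{equation}\label{equal}
M=TG'.
\end{equation}

Suppose that a simple factor $K$ of $[M,M]$ acts trivially on $Y_0$. Then it acts trivially on $R^0_a$, so the restriction of $\mu(a)$ to $K$ is zero. The weights $\mu(b)$ and $\mu(ma-b)$ are dominant and their sum is $m\mu(a)$, so every $\mu(b)$ restricts to zero as well. Then $K$ acts trivially on $R^0$, and hence on $X_0$. But the variety $X_0$ spans $\PP(V)$, so only scalars act trivially on it. This contradiction shows that $[M,M]$ acts on $Y_0\cong Y$ with finite kernel. Hence $\dim[M,M]\le\dim\Aut(Y)=\dim G'$, and $[M,M]=G'$.

A central element $z\in M$ acts on each $R^0_b$ by a scalar, and these scalars depend multiplicatively on $b$. So $z$ acts on $R^0$ in the same way as some $t\in T$. Then $zt^{-1}$ acts trivially on $X_0$ and is a scalar. Thus $z\in T$, which proves \eqref{equal}.

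By \eqref{equal}, the group $M$ preserves $(X,\Delta)$. In particular $\lambda$ does, so $(X,\Delta)=(X_0,\Delta_0)$ is K-polystable. This proves part 2.

\subsection{Group $A$ is unipotent}
Now $T$ consists of scalars. We can take $R_a=R(X)_{k_0}$, so $X=Y$ is a flag variety. We have seen that $\Supp\Delta$ lies in the common zero set of $R_a$, which is empty. This completes the proof of Theorem \ref{classthm}.

\section{Characterization of flag varieties}\label{char}

We prove Theorem \ref{charthm}. Suppose first that $X$ is a flag variety. Then $G_X$ acts irreducibly on $V=H^0(X,L)^*$, so it lies in no proper parabolic subgroup of $SL(V)$. By \cite[Corollary 3.5]{kempf}, the Hilbert and Chow points of $X$ are semistable. Also, $X$ has a homogeneous K\"ahler--Einstein metric, so $(X,0)$ is K-semistable.

For the converse implications, note that every line bundle on the normal variety $X$ has a $U$-linearization. So $U$ acts linearly on $V$.

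\subsection{Hilbert semistability}
If the $k$-th Hilbert point of $X$ is semistable and $k\ge k_0$, its orbit closure contains a point with reductive stabilizer. This point belongs to the Hilbert scheme, which is closed in the Pl\"ucker space. Theorem \ref{degthm} shows that $X$ is a flag variety.

\subsection{K-semistability}
Let $(X,\Delta)$ be klt, with $\Delta$ invariant, and let $n=\dim X$. Choose $n$ vector fields from $\Lie U$ that are independent at a general point. Their exterior product is a nonzero anticanonical section vanishing along every $U$-stable prime divisor. The coefficients of $\Delta$ are less than $1$, and a very ample line bundle $L$ has a nonzero $U$-invariant section. Hence $-K_X-\Delta-\varepsilon L$ is $\mathbb Q$-effective for small rational $\varepsilon>0$. Thus $-K_X-\Delta$ is big.

Suppose that $(X,\Delta)$ is K-semistable. By \cite[Theorems 1.1 and 1.2, Section 3]{xu}, its anticanonical ring is finitely generated, and the anticanonical model $(X',\Delta')$ is a K-semistable log Fano pair. Moreover, $X\dashrightarrow X'$ is a birational contraction, and the log discrepancies satisfy $A_{X,\Delta}(F)\ge A_{X',\Delta'}(F)$ for every divisor $F$ over $X$.

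The group $U$ acts on $(X',\Delta')$ with an open orbit. By Theorem \ref{classthm}, $X'$ is a flag variety and $\Delta'=0$. If a prime divisor $F\subset X$ were contracted, smoothness of $X'$ would give $1\ge A_{X,\Delta}(F)\ge A_{X',0}(F)\ge2$. So $X\dashrightarrow X'$ is an isomorphism in codimension one. The transform of an ample divisor on $X$ is big on $X'$, and every big divisor on a flag variety is ample. The two divisors have the same section ring, so $X\cong X'$.

\subsection{Chow semistability, $U$ commutative}
The orbit closure of the Chow point of $X$ contains a semistable cycle $D_0$ with reductive stabilizer $G$. Its support $Y$ spans $\PP(V)$, since a cycle contained in a hyperplane is unstable. Apply Proposition \ref{transfer} to the pairs $(\PP(V),X)$ and $(\PP(V),D_0)$. We may assume that $U\subseteq G^\circ$ and that $\lambda(t)X\to D_0$ for a one-parameter subgroup $\lambda$ of $G$.

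Let $C_k$ be a $G$-stable complement of $I(Y)_k$ in $S_k$. If a nonzero $f\in C_k$ vanished on $X$, the limit of $\lambda(t)[f]$ in $\PP(C_k)$ would vanish on $Y$, which is impossible. So the $U$-module $R(Y)_k\cong C_k$ embeds into $R(X)_k$, and it has only one line of invariants. As before, $R(Y)_k$ is irreducible under $G^\circ$. By Lemmas \ref{irred} and \ref{eigen}, $Y$ is a flag variety with an open $U$-orbit.

Let $[v]\in X$ and $[y]\in Y$ lie in the open orbits. Let $\mathcal A\subseteq\mathrm{End}(V)$ be the commutative algebra generated by $U$, as in \cite{ht}. Both varieties span $\PP(V)$, so $\mathcal Av=\mathcal Ay=V$. Write $y=cv$ with $c\in\mathcal A$. Then $cV=\mathcal Ay=V$, so $c$ is invertible. It commutes with $U$, and hence $cX=Y$. This completes the proof of Theorem \ref{charthm}.

\section{Soliton degenerations}\label{soliton}

We recall the construction of $X_\infty$. Let $X$ be a Fano variety and $R=\bigoplus_mH^0(X,-mrK_X)$, with $r$ sufficiently divisible.

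By \cite[Theorem 1.2]{blxz}, there is a unique valuation $v$ on $X$ minimizing the non-Archimedean $H$-functional. The ring $\gr_vR$ is finitely generated, and $X_1=\Proj\gr_vR$ is a Fano variety polarized by $-rK_{X_1}$. The grading by the values of $v$ defines an action of a torus $T_v$ on $X_1$ and a vector field generating it. The variety $X_1$ has a $T_v$-equivariant special test configuration whose central fiber $X_\infty$ carries a K\"ahler--Ricci soliton for this field \cite[Theorem 1.3]{hl}, \cite[Theorem 1.1]{blxz}. The connected centralizer of $T_v$ in $\Aut(X_\infty)$ is reductive \cite{bwn}.

Enlarging $r$, we may assume that the section rings of $X_1$ and $X_\infty$ are generated in degree one. They are domains, graded by the degree and by the values of $v$, and their graded pieces have equal dimensions. Let $\tau$ be the largest value occurring in degree one. Then the largest value in degree $m$ is $m\tau$.

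The pieces of bidegree $(m,m\tau)$, $m\ge0$, form a subalgebra. It is normal, being the algebra of invariants of a subtorus. It is also the quotient by the ideal spanned by the other pieces, so its $\Proj$ is a closed $T_v$-fixed subvariety. We call this subvariety the \textit{source} of $X_1$ or of $X_\infty$, respectively.

\begin{proof}[Proof of Theorem \ref{solthm}]
By uniqueness, $v$ is $\Aut(X)$-invariant. Hence $\Aut(X)$ acts on $\gr_vR$ and commutes with $T_v$. Since $m\tau$ is the largest value of $v$ on $R_m$, the piece of $\gr_vR$ of bidegree $(m,m\tau)$ is the $\Aut(X)$-\emph{submodule}
$$
F_m=\{f\in R_m\mid v(f)\ge m\tau\}\subseteq R_m.
$$
The inclusion of algebras $\bigoplus F_m\subseteq R$ gives a dominant equivariant rational map from $X$ to the source of $X_1$.

Embed the test configuration of $X_1$ equivariantly into $\PP(V)\times\mathbb A^1$, and let $\Gamma$ be the centralizer of $T_v$ in $GL(V)$. Modulo scalars, the connected stabilizer of $X_\infty$ in $\Gamma$ is the connected centralizer of $T_v$ in $\Aut(X_\infty)$. So $(X_\infty,0)$ is a reductive $\Gamma$-degeneration of $(X_1,0)$. Apply Proposition \ref{transfer}. Translation by an element of $\Gamma$ does not affect the grading by $T_v$.

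Let $U$ be the image in $\Gamma$ of the unipotent radical of $A$. Let $T$ be generated by $T_v$, the image of the maximal torus of $A$, and the scalars. Let $\Lambda$ be the monoid of weights of $T$ in $\bigoplus_jF_{jk_0}$. For $b\in\Lambda$, the space $R(X_1)_b$ is a weight space of the maximal torus of $A$ in some $F_m\subseteq R_m$. Since $A$ has an open orbit on $X$, Lemma \ref{eigen} shows that this space contains exactly one line of $U$-invariants.

By Proposition \ref{horoalg}, the sources of $X_1$ and $X_\infty$ are isomorphic horospherical varieties. If $A$ is unipotent, then $\Lambda$ is generated by one element $a$, and the source is the flag variety $Y$ from the proof of that proposition.
\end{proof}

\end{document}
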